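# Bayesian free-knot splines are spatially adaptive at the exact rate, without repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spline priors of any order $r$ in which the number and positions of the knots are random. The posterior contracts, simultaneously at all points $x$, at the exact rate $(\log n/n)^{t(x)/(2t(x)+1)}$. The local Hölder exponent $t(x)\le r$ may be any function bounded away from zero. A Poisson knot prior of fixed intensity suffices, and a slightly sparser prior satisfies a pointwise oracle inequality for every bounded regression function. For piecewise constant functions we find the sharp threshold for the knot prior. In particular, the repulsive prior of Ročková and Rousseau, previously known to work for repulsion exponent $B>9$, works for $B>2$ and fails for $B<2$.

## 1. Introduction

### Previous results

Ročková and Rousseau [14] studied posterior contraction in the loss
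$$\sup_x \frac{|f(x)-f_0(x)|}{\varepsilon_n(x)},\qquad \varepsilon_n(x)=\Big(\frac{\log n}{n}\Big)^{t(x)/(2t(x)+1)},$$
where $t(x)$ is the local Hölder exponent of $f_0$. We use the numbering and constants of their arXiv version.

For Bayesian CART they obtain this rate up to a logarithmic factor, in white noise and, when $\inf t>1/2$, in regression (Theorems 1 and 5). For wavelet spike-and-slab priors in white noise they obtain the exact rate (Theorem 3), extending [10].

Their exact-rate theorem in regression is Theorem 6. It concerns piecewise constant functions, with a repulsive prior proportional to $\prod_I|I|^B$ on partitions drawn from a grid of mesh $\asymp\log n/n$. It assumes that $B>9$, that $t\le1$, and that the function $t$ is itself piecewise Hölder. They leave two questions open. The first is the extension to free-knot splines, "which have typically been devised to adapt spatially but for which no proofs exist". The second is whether repulsion is necessary, as they believe it is.

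Free-knot spline priors are widely used [6, 7]. To my knowledge, the existing theory for them is global. Belitser and Serra [1] prove Hellinger and $L^2$ rates, up to logarithms, under homogeneous smoothness. Pyeon, Lim and Jeong [13] prove near-oracle rates in a global metric for splines on random triangulations. Pointwise adaptation is known for several non-Bayesian estimators, including kernel and local polynomial estimators [4, 9, 11], histograms [8] and minmax trend filtering [3].

### What is new

1. **Splines of every order.** We prove the exact local rate for $C^{r-2}$ free-knot splines and all exponents up to $r$, in regression and in white noise. No regularity of $t$ is needed (Theorem 1 and Corollary 2).
2. **No repulsion.** The knots may form a Poisson process of fixed intensity, rounded to the grid of [14].
3. **An oracle inequality.** A slightly sparser prior achieves the ideal bias–variance trade-off at every point, for every bounded $f_0$ (Corollary 3).
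4. **A sharp threshold.** For $r=1$, our condition on the knot prior is necessary, apart from the case of equality (Theorem 4).

### Method

For $r\ge2$ the marginal likelihood does not factorise over knot intervals. We first localise the posterior by a Caccioppoli-type inequality and Widman's hole-filling iteration [17]. This shows that a window in which $f_0$ is nearly polynomial contains boundedly many knots. A large pointwise error then requires a tight, isolated cluster of more than $r$ knots, or a knot very close to the boundary. We rule these out by deleting the surplus knots.

Comparing a configuration with a locally modified one follows [10, 14]. Fractional powers of the likelihood ratio are a familiar device, see [16]. The formulation through ideal windows follows [8, 9, 11].

## 2. Setting and results

Fix an integer $r\ge1$, and let $\mathcal P$ be the space of polynomials of degree less than $r$. Put $L=\log n$ and $\Delta=L/n$. As in [14], fix a grid
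$$0=z_0<\dots<z_N=1,\qquad c_1\Delta\le z_{i+1}-z_i\le c_2\Delta .$$
The *cells* are the intervals $[z_i,z_{i+1})$, the last one being closed. A *grid interval* is a nonempty union of consecutive cells.

**Observations.** We treat two models together.

- Regression: $Y_i=f_0(x_i)+\epsilon_i$ for $i\le n$, with independent $N(0,1)$ errors. Put $\mu=\sum_i\delta_{x_i}$.
- White noise: $dY=f_0\,dx+n^{-1/2}dW$ on $[0,1]$. Let $\mu$ be $n$ times Lebesgue measure.

Write $\|u\|_U^2=\int_Uu^2d\mu$, $\|u\|=\|u\|_{[0,1]}$ and $\|u\|_\infty=\sup_{[0,1]}|u|$. We assume that for every cell $I$ and every $q\in\mathcal P$,
$$\mu(I)\le c_3L,\qquad \|q\|_I^2\ge c_3^{-1}L\sup_Iq^2. \tag{D}$$
This holds in white noise. In regression it follows from Lagrange interpolation if each of the $2r$ equal parts of every cell contains $\asymp L$ design points. So it holds for equispaced designs. By Chernoff's bound it also holds, with probability tending to one, for i.i.d. designs with density bounded away from $0$ and $\infty$, if $c_1$ is large.

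**Prior on the knots.** A knot set is a subset $S\subset\{z_1,\dots,z_{N-1}\}$. It divides $[0,1]$ into *knot intervals*. We assume that for constants $A,B\ge0$, a number $\omega=\omega_n>0$, all $S$ and all interior grid points $s\notin S$,
$$n^{-A}\le\frac{\Pi(S\cup\{s\})}{\Pi(S)}\le\omega\,\operatorname{dist}(s,S\cup\{0,1\})^B. \tag{K}$$
There are two main examples.

- *Poisson prior.* Each $z_i$ is a knot independently, with probability $1-e^{-\lambda(z_i-z_{i-1})}$. Here $B=0$ and $\omega\asymp\lambda\Delta$.
- *Product prior.* With the product taken over knot intervals,
$$\Pi(S)\propto\omega^{|S|}\prod_I|I|^B,\qquad \omega=n^{-a+o(1)},\quad a\ge0. \tag{P}$$
The choice $\omega=1$ gives the repulsive prior of [14].

**Prior on the coefficients.** Let $V_S$ be the space of $C^{r-2}$ functions that agree with an element of $\mathcal P$ on each knot interval. For $r=1$ these are step functions. Write $f=\sum_j\theta_j\varphi_j$ in the B-spline basis of $V_S$, with $r$-fold knots at $0$ and $1$. Given $S$, we use one of two priors.

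- **(C1)** The $\theta_j$ are i.i.d. with a density satisfying $c_4^{-1}e^{-c_4u^2}\le g(u)\le c_4$. Gaussian, Laplace and Cauchy densities qualify.
- **(C2)** The unit-information Zellner prior $\theta\sim N(0,nG_S^{-1})$, where $G_S$ is the Gram matrix of the basis in $L^2(\mu)$.

**Main theorem.** Let $W(x,h)=[x-h,x+h]\cap[0,1]$, and define
$$b(x,h)=\min_{p\in\mathcal P}\sup_{W(x,h)}|f_0-p|,\qquad \sigma(h)=\sqrt{\frac{L}{nh}},\qquad \rho(h)=\frac h\Delta\cdot\frac{\omega h^B}{\sqrt{nh}} .$$
The first two quantities are the bias and the noise level at bandwidth $h$. The third will bound the posterior odds of a superfluous knot in a window of length $h$.

**Theorem 1.** *Assume (D), (K), and (C1) or (C2). Fix $\kappa\in(0,1]$ and $\Lambda\ge1$, and put*
$$H=\{h\in[\Delta,1]:\rho(h)\le n^{-\kappa}h\}.$$
*Call $(x,h)\in[0,1]\times H$ admissible if $b(x,h)\le\Lambda\sigma(h)$. There is a constant $C$, depending only on $r,c_1,\dots,c_4,A,B,\kappa,\Lambda$, such that for all $n\ge C$ and all measurable $f_0$ with $\|f_0\|_\infty\le\Lambda$,*
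$$E_{f_0}\Pi\Big(|f(x)-f_0(x)|\le C\sigma(h)\text{ for all admissible }(x,h)\ \Big|\ Y\Big)\ge1-Cn^{-\kappa/3}.$$

For a function $t:[0,1]\to(0,r]$, let $\mathcal C(t,\Lambda)$ be the class of $f_0$ with $\|f_0\|_\infty\le\Lambda$ such that for each $x$ some $p_x\in\mathcal P$ satisfies
$$|f_0(x')-p_x(x')|\le\Lambda|x'-x|^{t(x)}\quad\text{for all }x'\in W(x,1/\Lambda).$$
These classes contain the local Hölder classes of [14].

**Corollary 2 (exact local rates).** *In the setting of Theorem 1, let $\omega\le n^{-a+o(1)}$ and $0<t_1\le t_2\le r$. Suppose that*
$$a(2t+1)+B>t+1 \tag{$*$}$$
*for $t=t_1$ and $t=t_2$. Then for some constant $C$,*
$$E_{f_0}\Pi\Big(\sup_{x\in[0,1]}\frac{|f(x)-f_0(x)|}{\varepsilon_n(x)}>C\ \Big|\ Y\Big)\to0,$$
*uniformly over all functions $t:[0,1]\to[t_1,t_2]$ and all $f_0\in\mathcal C(t,\Lambda)$.*

The Poisson prior of fixed intensity has $a=1$ and $B=0$, so it satisfies $(*)$ for every $t>0$. The repulsive prior has $a=0$, so it satisfies $(*)$ for every $t\le r$ when $B>r+1$. For $r=1$, the lower bound on the tails of $g$ can be replaced by the bounds used in [14]; see Section 6.

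For constant $t$, $\varepsilon_n$ is the minimax rate in supremum norm [15], so the rate cannot be improved.

**Corollary 3 (oracle inequality).** *In the setting of Theorem 1, let $\omega\le n^{-1-\kappa}$, as for the Poisson prior with $\lambda=n^{-2\kappa}$. With expected posterior probability at least $1-Cn^{-\kappa/3}$,*
$$|f(x)-f_0(x)|\le C\inf_{0<h\le1}\{b(x,h)+\sigma(h)\}\quad\text{for all }x\in[0,1].$$
*If $f_0^{(k-1)}$ has total variation at most $\Lambda$ for some $1\le k\le r$, then on the same event $\|f-f_0\|_{L^q[0,1]}\le C_q(\log n/n)^{k/(2k+1)}$ for all $1\le q<2k+1$.*

**Theorem 4 (sharpness).** *Let $r=1$ and assume (D), (P) and (C1). Suppose that $t\in(0,1]$ satisfies $a(2t+1)+B<t+1$. Then there are a fixed $t$-Hölder function $f_0$ and $\eta>0$ such that*
$$E_{f_0}\Pi\big(\|f-f_0\|_\infty\le n^{\eta-t/(2t+1)}\mid Y\big)\to0 .$$
*For $t=1$ one may take $f_0(x)=x$.*

Thus within the family of [14] repulsion is needed, and the threshold is $B=2$. In general it is not needed, because sparsity can replace it. We do not settle the case of equality in $(*)$, or the necessity of $(*)$ for $r\ge2$.

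## 3. Preliminaries

In Sections 3–5, $C$ and $c$ denote positive constants depending only on the parameters listed in Theorem 1, and $n$ is large in terms of those parameters. We assume $H\ne\emptyset$, since otherwise there is nothing to prove. We fix
$$\tau=\frac{\kappa}{16(r+2)}.$$
For a grid interval $U$, let $m_U=m_U(S)$ be the number of knots in its interior.

### 3.1 B-splines

By (D) and equivalence of norms on $\mathcal P$, every grid interval $U$ and every $q\in\mathcal P$ satisfy
$$\mu(U)\le Cn|U|,\qquad n|U|\sup_Uq^2\le C\|q\|_U^2. \tag{1}$$
Also, the supremum of $|q|$ on an interval is at most a constant times its supremum on a subinterval of comparable length.

We use the following standard facts [5, 12], which hold for arbitrary knots. Let $(v_j)$ be the knot sequence, including the $r$-fold endpoints. The B-spline $\varphi_j$ depends only on $v_j,\dots,v_{j+r}$ and is supported on $[v_j,v_{j+r}]$. The $\varphi_j$ are nonnegative and sum to one. Exactly $r$ of them are nonzero on each knot interval.

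Let $q$ be the polynomial piece of $f=\sum\theta_j\varphi_j$ on any knot interval in the support of $\varphi_j$. Then $\theta_j$ is the blossom of $q$ evaluated at $(v_{j+1},\dots,v_{j+r-1})$. The blossom is the symmetric multi-affine function of $r-1$ variables whose diagonal is $q$. By rescaling,
$$|\theta_j|\le C\sup_I|q|\quad\text{for every interval }I\supset\operatorname{supp}\varphi_j. \tag{2}$$
It also follows that a B-spline common to two bases has the same coefficient in both expansions of a given function.

Write $\operatorname{len}\varphi$ for the length of the support of $\varphi$. Apply (2) with the longest knot interval in each support, and then (1). This gives
$$\max_j|\theta_j|\le C\|f\|_\infty,\qquad \sum_{j\in E}\theta_j^2\,n\operatorname{len}\varphi_j\le C\|f\|_U^2, \tag{3}$$
whenever the $\varphi_j$, $j\in E$, vanish outside a union of cells $U$. For such $E$ and any $u\in L^2(\mu)$, completing the square and using (3) gives
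$$\int_{\mathbb R^E}\exp\Big(-\frac\tau8\Big\|u+\sum_{j\in E}\gamma_j\varphi_j\Big\|_U^2\Big)d\gamma\le\prod_{j\in E}\frac{C}{\sqrt{n\operatorname{len}\varphi_j}} . \tag{4}$$

We also need Boehm's formula [2]. Inserting a knot $s\in(v_i,v_{i+1})$ changes the coefficients to $\theta_j^+=\alpha_j\theta_j+(1-\alpha_j)\theta_{j-1}$. Here $\alpha_j=1$ for $j\le i-r+1$, $\alpha_j=0$ for $j\ge i+1$, and otherwise
$$\alpha_j=\frac{s-v_j}{v_{j+r-1}-v_j}.$$
The sequence $(\alpha_j)$ is nonincreasing. Let $\mathsf A$ be the bidiagonal matrix of $\theta\mapsto\theta^+$. Deleting its $j$th row leaves a block diagonal matrix with two triangular blocks. Its determinant is
$$\psi_j=\prod_{k<j}\alpha_k\prod_{k>j}(1-\alpha_k)\in[0,1]. \tag{5}$$

**Lemma 5.** *Let $S$ and $T$ be disjoint knot sets. For $s\in T$, let $\varphi^s$ be the B-spline of $V_{S\cup T}$ whose last knot is $s$.*

*(a) The map $(f,\gamma)\mapsto f+\sum_{s\in T}\gamma_s\varphi^s$ is a bijection from $V_S\times\mathbb R^T$ to $V_{S\cup T}$. Its absolute Jacobian in B-spline coordinates lies in $[(c_1\Delta)^{r|T|},1]$.*

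*(b) If $T$ meets $k$ knot intervals of $S$, the new list of coefficients is obtained from that of $f$ by removing at most $rk$ entries and adding at most $rk+|T|$.*

*Proof.* For $T=\{s\}$, the B-spline $\varphi^s$ has index $i-r+1$. The absolute Jacobian is therefore
$$\psi_{i-r+1}=\prod_{k=i-r+2}^{i}(1-\alpha_k),$$
and each factor is at least $v_{i+1}-s\ge c_1\Delta$. In general, insert the points of $T$ from left to right. Later insertions do not alter the earlier $\varphi^s$, so the Jacobians multiply. This proves (a).

The B-splines that vanish on the $k$ knot intervals in question are unchanged, and so are their coefficients. This proves (b). ∎

### 3.2 A common form for the priors

**Lemma 6.** *The prior can be written as $e^{-\varsigma\|f\|^2/(2n)}\,d\nu$, where $\varsigma\in\{0,1\}$ and*
$$\nu(S,d\theta)=w(S)\prod_jg(\theta_j)\,d\theta,\qquad ce^{-Cu^2}\le g(u)\le C,$$
$$n^{-A-1}\le\frac{w(S\cup\{s\})}{w(S)}\le C\omega\operatorname{dist}(s,S\cup\{0,1\})^B. \tag{6}$$

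*Proof.* Under (C1), take $\varsigma=0$ and $w(S)=\Pi(S)$. Under (C2), take $\varsigma=1$, $g\equiv1$ and
$$w(S)=\Pi(S)(2\pi n)^{-(|S|+r)/2}(\det G_S)^{1/2}.$$
It suffices to show that $R=(\det G_{S\cup\{s\}}/\det G_S)^{1/2}$ lies in $[c,C\sqrt n]$.

For $u\in V_{S\cup\{s\}}$ with coefficient vector $\theta^+$, put $\psi(u)=\det[\mathsf A\mid\theta^+]=\sum_j\pm\psi_j\theta_j^+$. This functional has kernel $V_S$. Consider the parallelepiped spanned by $u$ and the basis of $V_S$. Computing its volume in two ways gives $\operatorname{dist}(u,V_S)=R|\psi(u)|$. Hence $1/R$ is the dual norm of $\psi$.

At most $r+1$ of the $\psi_j$ are nonzero, so (3) gives $1/R\le C$. If $j$ is the first index with $\alpha_j<1/2$, then $\psi_j\ge2^{-r}$ by (5). Every B-spline has norm at most $C\sqrt n$, so $1/R\ge c/\sqrt n$. ∎

**Lemma 7.** *Fix $S$, $v\in S\cup\{0\}$, $h>0$ and $k\ge0$. Let $T$ range over the sets of $k$ grid points in $(v,v+h]$ that are interior to the knot interval of $S$ starting at $v$. Then*
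$$\sum_T\frac{w(S\cup T)}{w(S)}\prod_{s\in T}\frac1{\sqrt{n\operatorname{len}\varphi^s}}\le(C\rho(h))^k.$$

*Proof.* Write $T=\{s_1<\dots<s_k\}$ and $s_0=v$. Then $\operatorname{len}\varphi^{s_i}\ge s_i-s_{i-1}$. By (6), the summand is at most
$$\prod_{i=1}^kC\omega h^B\big(n(s_i-s_{i-1})\big)^{-1/2}.$$
Sum successively over $s_k,\dots,s_1$. Each sum is at most $C\omega h^B\sum_{1\le j\le h/(c_1\Delta)}(nc_1j\Delta)^{-1/2}\le C\rho(h)$. ∎

Lemmas 5 and 7 have *mirror versions*, in which $\varphi^s$ is the B-spline whose first knot is $s$.

### 3.3 The noise

Let $\xi(u)=\sum_i\epsilon_iu(x_i)$ in regression and $\xi(u)=\sqrt n\int u\,dW$ in white noise. For a union of cells $U$, put
$$\ell_U(f)=\xi\big((f-f_0)1_U\big)-\tfrac12\|f-f_0\|_U^2-\frac{\varsigma}{2n}\|f\|_U^2 ,$$
and let $\ell=\ell_{[0,1]}$. The posterior is proportional to $e^{\ell}d\nu$. We have $\ell=\ell_U+\ell_{U^c}$, and the two processes are independent.

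Let $\Omega$ be the event that $|\xi(u1_I)|\le\sqrt{8L}\,\|u\|_I$ for all grid intervals $I$ and all $u\in\operatorname{span}(\mathcal P,f_0)$. There are at most $n^2$ grid intervals, and $P(\chi^2_{r+1}>8L)\le2^{r+1}n^{-3}$. So $P(\Omega^c)\le C/n$.

Let $U$ be a grid interval and $f\in V_S$. On $\Omega$, Cauchy–Schwarz over the $m_U+1$ polynomial pieces gives
$$|\xi(u1_U)|\le\sqrt{8L(m_U+1)}\,\|u\|_U\qquad\text{for }u=f\text{ and }u=f-f_0. \tag{7}$$
Since $\|f\|_U^2/(2n)\le\frac12\|f-f_0\|_U^2+C$, it follows that on $\Omega$,
$$-\|f-f_0\|_U^2-\sqrt{8L(m_U+1)}\,\|f-f_0\|_U-C\le\ell_U(f)\le4L(m_U+1). \tag{8}$$

The upper bound in (8) allows a gain of $n^4$ per knot, which the Poisson prior cannot offset. The next lemma reduces this to $n^{4\tau}$.

**Lemma 8 (comparison).** *Let $U$ be a grid interval, and let $\mathcal A,\mathcal A'$ be nonrandom sets of pairs $(S,f)$. Suppose that $\ell_U\ge-\beta$ on $\mathcal A'$ whenever $\Omega$ holds. Suppose also that*
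$$\int_{\mathcal A}F\,n^{4\tau(m_U+1)}e^{-\tau\|f-f_0\|_U^2/4}\,d\nu\le Q\int_{\mathcal A'}F\,d\nu \tag{9}$$
*for all measurable $F\ge0$ that depend only on the restriction of $f$ to $U^c$. Then $E_{f_0}[1_\Omega\Pi(\mathcal A\mid Y)]\le Qe^\beta$.*

*Proof.* If $\nu(\mathcal A')=0$, then $\nu(\mathcal A)=0$ by (9). Otherwise take $F=e^{\ell_{U^c}}$ and $Z=\int_{\mathcal A'}F\,d\nu>0$. On $\Omega$, the normalising constant of the posterior is at least $e^{-\beta}Z$. In particular $Z$ is finite there. By (8),
$$1_\Omega\Pi(\mathcal A\mid Y)\le 1_{\{Z<\infty\}}\frac{e^\beta}Z\int_{\mathcal A}F\,n^{4\tau(m_U+1)}e^{(1-\tau)\ell_U}\,d\nu .$$
Take expectations over the noise in $U$, which is independent of $F$ and $Z$. For fixed $f$,
$$Ee^{(1-\tau)\ell_U(f)}\le e^{-\tau(1-\tau)\|f-f_0\|_U^2/2}\le e^{-\tau\|f-f_0\|_U^2/4}.$$
Now apply (9). ∎

**Lemma 9 (adding prescribed knots).** *Let $T_0$ be a knot set with $|T_0|\le4r+2$. Let $y\ge L$ and $\mathcal B\subset\{\|f\|_\infty^2\le y\}$. Suppose that $\mathcal A$ contains $(S\cup T_0,f+u)$ whenever $(S,f)\in\mathcal B$, $u\in V_{S\cup T_0}$ and $\|u\|_\infty\le1/n$. Then on $\Omega$,*
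$$\Pi(\mathcal B\mid Y)\le e^{Cy}\,\Pi(\mathcal A\mid Y).$$

*Proof.* Fix $S$ and apply Lemma 5 with $T=T_0\setminus S$, restricting to $|\gamma_s|\le1/n$. Put $u=\sum\gamma_s\varphi^s$, so that $\|u\|_\infty\le1/n$.

The Jacobian, the volume of the range of $\gamma$, and the ratio $w(S\cup T)/w(S)$ are each at least $n^{-C}$. By Lemma 5(b) and (3), the product $\prod g(\theta_j)$ changes by a factor of at least $e^{-Cy}$. Since $\|u\|^2\le C/n$ and $LN\le Cn$, (7) gives $|\xi(u)|\le C$. Hence $\ell(f+u)\ge\ell(f)-C(1+\|f\|_\infty)$.

Finally, sum over $S$. The map $S\mapsto S\cup T_0$ is at most $2^{4r+2}$-to-one. ∎

## 4. A local bound on the error and the number of knots

For a grid interval $U$, let $U^+$ be $U$ enlarged by $2r$ cells on each side, truncated at $0$ and $1$. Define
$$\Phi(U)=\|f-f_0\|_U^2+Lm_U,\qquad D(U)=\min_{p\in\mathcal P}\|f_0-p\|_U^2 .$$

**Proposition 10.** *There is a constant $K_0$ with the following property. Let $\mathcal G$ be the set of $(S,f)$ such that*
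$$\Phi(U)\le K_0\Big(\|f-f_0\|^2_{U^+\setminus U}+D(U^+)+L+\|f\|_\infty^2\Big) \tag{10}$$
*for every grid interval $U$ with $\rho(|U|)\le n^{-\kappa/2}$. Then $E_{f_0}[1_\Omega\Pi(\mathcal G^c\mid Y)]\le1/n$.*

*Proof.* Fix such a $U$. Let $T_0$ be the set of grid points of $(0,1)$ in the closure of $U^+\setminus U$. It contains the endpoints of $U$ other than $0$ and $1$, and $|T_0|\le4r+2$. For $y\ge L$ and a constant $K\ge1$ to be chosen, put
$$\mathcal A_y=\big\{S\supset T_0,\quad\|f-f_0\|^2_{U^+\setminus U}+D(U^+)\le y,\quad\Phi(U)\ge Ky\big\}.$$
The constants $C$ in this proof do not depend on $K$.

*Step 1: a competitor with no knots inside $U$.* Let $(S,f)\in\mathcal A_y$. Let $T$ be the set of knots interior to $U$, and put $S^-=S\setminus T$. Call a B-spline *outer* if it vanishes on $U$, and *inner* otherwise. The spaces $V_S$ and $V_{S^-}$ have the same outer B-splines. They have $|T|+r$ and $r$ inner B-splines respectively.

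Let $U'$ be $U$ enlarged by $r-1$ cells on each side, again truncated. Because $S^-\supset T_0$, all inner B-splines vanish outside $U'$. For the same reason, an outer B-spline that does not vanish on $U'$ must vanish outside $U^+\setminus U$.

Let $p\in\mathcal P$ attain $D(U^+)$. Since $\|p\|_{U^+}\le\|f_0\|_{U^+}$, (1) gives $\sup_{U^+}|p|\le C$. By (2), the inner coefficients of $p$ in $V_{S^-}$ are bounded by $C$.

Let $f^*\in V_{S^-}$ have the outer coefficients of $f$ and the inner coefficients of $p$. Then $f^*=f$ outside $U'$. If $p_j$ denotes the coefficients of $p$, then
$$f^*-p=\sum_{j\text{ outer}}(\theta_j-p_j)\varphi_j.$$
Let $E$ index the outer B-splines that do not vanish on $U'$. Apply (3) to $f-p$ to get
$$\|f^*-p\|_{U'}^2\le C\sum_{j\in E}(\theta_j-p_j)^2\,n\operatorname{len}\varphi_j\le C\|f-p\|^2_{U^+\setminus U}\le Cy .$$
Thus $\|f^*-f_0\|^2_{U^+}\le Cy$. This bound persists if each inner coefficient of $f^*$ is moved by at most $1/n$. For a suitable constant $C'$, all these functions lie in
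$$\mathcal A'=\{S\supset T_0,\quad m_U=0,\quad\|f-f_0\|^2_{U^+}\le C'y\}.$$
By (8), $\ell_{U^+}\ge-Cy$ on $\mathcal A'$ when $\Omega$ holds.

*Step 2: verification of (9) for the interval $U^+$.* Fix $S^-$ and outer coefficients that arise from some element of $\mathcal A_y$. These determine $F$. Remove the common factor $F\,w(S^-)\prod_{j\text{ outer}}g(\theta_j)$ from both sides of (9). By Step 1, what remains of the integral over $\mathcal A'$ is at least $cn^{-r}$.

On the left side, write $m=|T|$. Then $m_{U^+}\le m+4r+2$, and
$$1_{\mathcal A_y}\le\exp\Big(\frac\tau8\big(\|f-f_0\|^2_{U^+}+Lm-Ky\big)\Big).$$
Bound $g$ by $C$, integrate the inner coefficients by (4), and sum over $T$ by Lemma 7. Each of the $r$ inner B-splines other than the $\varphi^s$, $s\in T$, contributes a factor of at most $C$. What remains of the left side is therefore at most
$$e^{-\tau Ky/8}\,n^C\sum_{m\ge0}\big(Cn^{5\tau}\rho(|U|)\big)^m\le2n^Ce^{-\tau Ky/8},$$
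since $5\tau\le\kappa/4$. So (9) holds with $Q=n^Ce^{-\tau Ky/8}$, and Lemma 8 gives
$$E_{f_0}[1_\Omega\Pi(\mathcal A_y\mid Y)]\le e^{Cy-\tau Ky/8}. \tag{11}$$

*Step 3: removing the condition $S\supset T_0$.* Let $X\ge L$ be the bracket on the right of (10), and put $K_0=32K$. The set where (10) fails is the union of the sets
$$\mathcal B_y=\{\Phi(U)>K_0X,\quad y/8\le X<y/4\},\qquad y=2^iL,\quad i\ge3.$$
Take $(S,f)\in\mathcal B_y$, add the knots $T_0$, and perturb $f$ by at most $1/n$. The number $m_U$ does not change. The new value of $\Phi(U)$ is at least $K_0y/16-1\ge Ky$. The new value of $\|f-f_0\|^2_{U^+\setminus U}+D(U^+)$ is at most $y/2+1\le y$. So the new pair lies in $\mathcal A_y$.

By Lemma 9 and (11), we can choose $K$ so large that $E_{f_0}[1_\Omega\Pi(\mathcal B_y\mid Y)]\le e^{-4y}$. Sum over $y$ and over the at most $n^2$ intervals $U$. ∎

**Proposition 11.** *There is an integer constant $K_1$ such that every $(S,f)\in\mathcal G$ has the following properties.*

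*(a) $\|f\|_\infty\le K_1$.*

*(b) If $(x,h)$ is admissible and $U\subset W(x,h/2)$ is a grid interval, then $\Phi(U)\le K_1L$. In particular, $m_U\le K_1$.*

*Proof.* Let $U$ be either a single cell or an interval as in (b). In the first case, let $h$ be any element of $H$. Put $U_0=U$ and $U_{k+1}=U_k^+$. We claim that
$$D(U_k)\le CkL\qquad(k\ge1). \tag{12}$$
For a cell, $D(U_k)\le\Lambda^2\mu(U_k)\le CkL$. In case (b), if $U_k\subset W(x,h)$, then $D(U_k)\le\mu(U_k)\Lambda^2\sigma(h)^2\le CL$. Otherwise $h\le Ck\Delta$, and again $D(U_k)\le\Lambda^2\mu(U_k)\le CkL$.

For $k\le k_*=\lceil L^2\rceil$ we have $|U_k|\le CL^2h$. Hence $\rho(|U_k|)\le(CL^2)^{B+1/2}\rho(h)\le n^{-\kappa/2}$, and (10) applies to $U_k$. Moreover,
$$\|f-f_0\|^2_{U_{k+1}\setminus U_k}\le\Phi(U_{k+1})-\Phi(U_k).$$
Add $K_0\Phi(U_k)$ to both sides of (10). With $\vartheta=K_0/(K_0+1)<1$, this gives
$$\Phi(U_k)\le\vartheta\big(\Phi(U_{k+1})+D(U_{k+1})+L+\|f\|_\infty^2\big).$$
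Iterate $k_*$ times, using (12) and the trivial bound $\Phi(U_{k_*})\le Cn(1+\|f\|_\infty^2)$. We obtain
$$\Phi(U)\le C(L+\|f\|_\infty^2). \tag{13}$$

Apply (13) to every cell and use (D). This gives $L\|f\|_\infty^2\le C(L+\|f\|_\infty^2)$, which implies (a) for large $n$. Then (13) gives (b). ∎

## 5. Clusters of knots and proof of Theorem 1

Fix $\delta>0$ with $\delta^2+\delta\sqrt{8(r+1)}\le\kappa/4$. Let $K_2$ be a constant, specified below. For a grid interval $J$, put
$$\mathcal A'_J=\{m_J\le r,\quad\|f-f_0\|_J^2\le\delta^2L,\quad\|f\|_\infty\le K_2\}.$$
Let $\mathcal A_J$ be the set of all pairs $(S\cup T,\ f+\sum_{s\in T}\gamma_s\varphi^s)$, formed as in Lemma 5 or its mirror version, such that:

- $(S,f)\in\mathcal A'_J$ and $\gamma\in\mathbb R^T$;
- $T$ is nonempty, interior to $J$, and contained in one knot interval of $S$;
- every $\varphi^s$ vanishes outside $J$.

**Lemma 12.** *If $\rho(|J|)\le n^{-\kappa}$, then $E_{f_0}[1_\Omega\Pi(\mathcal A_J\mid Y)]\le Cn^{\kappa/2}\rho(|J|)$.*

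*Proof.* We use Lemma 8 with $U=J$. By (8) and the choice of $\delta$, we may take $\beta=\kappa L/4+C$.

To verify (9), we sum over all representations of elements of $\mathcal A_J$. By symmetry it suffices to treat the unmirrored ones. The left endpoint $v$ of the knot interval containing $T$ lies in the support of $\varphi^{\min T}$, and hence in $J$. Given $S$, there are thus at most $r+1$ choices of $v$, and $T\subset(v,v+|J|]$.

Let $k=|T|$, and change variables by Lemma 5. The Jacobian is at most one. The value of $F$ does not change, and there are at most $r+k$ knots inside $J$. The coefficients of $f$ are bounded by $CK_2$, so Lemma 5(b) shows that $\prod g(\theta_j)$ grows by a factor of at most $C^{k+1}$.

Integrate over $\gamma$ by (4) and sum over $T$ by Lemma 7. Then (9) holds with
$$Q=C\sum_{k\ge1}n^{4\tau(r+k+1)}\big(C\rho(|J|)\big)^k\le Cn^{4\tau(r+2)}\rho(|J|)=Cn^{\kappa/4}\rho(|J|).$$
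Lemma 8 completes the proof. ∎

**Proof of Theorem 1.** Let $C_0=16c_2/c_1$. Let $M\ge C_0$ be a large constant, chosen in Step 2. The constants $C$ in Steps 1 and 2 do not depend on $M$ or $K_2$.

Let $(S,f)\in\mathcal G$ and let $(x,h)$ be admissible. If $h\le4c_2M^{K_1+3}\Delta$, then $\sigma(h)$ is bounded below, and the required bound follows from Proposition 11(a). Assume from now on that $h$ is larger.

*Step 1: an empty annulus.* Let $U$ be the union of the cells contained in $W(x,h/2)$. It contains $W(x,h/4)$, and every knot in $W(x,h/4)$ is interior to $U$. By Proposition 11 there are at most $K_1$ such knots. Consider the $K_1+3$ disjoint annuli
$$\{x'\in\mathbb R:d<|x'-x|\le Md\},\qquad d=M^{-i}h/4,\quad1\le i\le K_1+3 .$$
One of them contains no point of $S\cup\{0,1\}$. Fix its $d$. Then $d\ge c_2\Delta$ and $Md\le h/4$. Call $[x-d,x+d]$ the *core*.

There are two cases. In the *interior case*, both sides of the annulus lie in $(0,1)$. In the *boundary case*, the core contains one endpoint of $[0,1]$, and the opposite side of the annulus lies in $(0,1)$.

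Let $p\in\mathcal P$ attain $b(x,h)$. Admissibility and Proposition 11 give $\|f-p\|_U^2\le CL$. On each side of the annulus that lies in $(0,1)$, the function $f-p$ is a single polynomial, which we call $q_-$ or $q_+$. Each such side contains a grid interval of length at least $(M-3)d\ge Md/2$. By (1),
$$\sup_{[x-Md,\,x+Md]}|q_\pm|\le C\sigma(Md). \tag{14}$$

*Step 2: deleting the surplus knots.* In the interior case, let $T$ consist of the knots in the core other than the $r$ leftmost ones. In the boundary case, let $T$ consist of all knots in the core. The set $T$ may be empty. By Lemma 5, in its mirror version if the core contains $1$,
$$f=\tilde f+\sum_{s\in T}\gamma_s\varphi^s,\qquad\tilde f\in V_{S\setminus T}.$$
Each $\varphi^s$ is supported in the core, so $\tilde f=f$ outside the core. We claim that
$$\sup_{W(x,Md)}|\tilde f-f_0|\le C\sigma(Md). \tag{15}$$
On this window $|p-f_0|\le\Lambda\sigma(h)\le\Lambda\sigma(Md)$, so it suffices to bound $\tilde f-p$.

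In the boundary case, $\tilde f-p$ equals $q_+$ or $q_-$ on the whole window, and (14) applies.

In the interior case, (14) applies outside the core. Expand the restriction of $\tilde f-p$ to $[x-2d,x+2d]$ in the B-spline basis of that interval. It has at most $r$ interior knots, so there are at most $2r$ B-splines. Each of them is therefore nonzero on the first or the last knot interval. The polynomial pieces there are $q_-$ and $q_+$. By (2) and (14), all coefficients are bounded by $C\sigma(Md)$. This proves (15).

Set $z_k=1$ for $k>N$. Call the grid intervals with endpoints $z_{j2^l}$ and $z_{(j+2)2^l}$, where $0\le j<N/2^l$, the intervals of *level* $l$. Choose $l$ with $4d\le2^lc_1\Delta<8d$. Some interval $J$ of this level contains $W(x,2d)$. It satisfies $|J|\le C_0d$, so $J\subset W(x,Md)$. By (1) and (15),
$$\|\tilde f-f_0\|_J^2\le Cnd\,\sigma(Md)^2=CL/M.$$
Fix $M$ so that the right side is at most $\delta^2L$.

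Since $\sigma(Md)\le C$, (15) and Proposition 11(a) bound $\|\tilde f\|_\infty$ by a constant. We take this constant as $K_2$. Thus $(S\setminus T,\tilde f)\in\mathcal A'_J$.

If $T\ne\emptyset$, it follows that $(S,f)\in\mathcal A_J$. If $T=\emptyset$, then $f=\tilde f$, and (15) bounds $|f(x)-f_0(x)|$ by a constant times $\sigma(h)$, because $Md\ge M^{-K_1-2}h/4$.

*Step 3: the union bound.* We have shown that the conclusion holds on $\mathcal G\setminus\bigcup_J\mathcal A_J$. Here $J$ ranges over all intervals of the levels that correspond to some $h\in H$ and one of its $K_1+3$ values of $d$. This family is nonrandom and involves at most $CL$ levels.

A level corresponding to $h$ has at most $C/h$ intervals. Each has $|J|\le h$, and so $\rho(|J|)\le n^{-\kappa}h$. By Lemma 12, the level contributes at most $Cn^{-\kappa/2}$. Together with Proposition 10, the expected posterior probability of failure is at most
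$$P(\Omega^c)+n^{-1}+CLn^{-\kappa/2}\le Cn^{-\kappa/3}.\qquad∎$$

## 6. Proofs of the corollaries

**Proof of Corollary 2.** Given $x$, write $t=t(x)$ and take $h=\Delta^{1/(2t+1)}$. For large $n$ we have $h\le1/\Lambda$, so
$$b(x,h)\le\Lambda h^t=\Lambda\sigma(h)=\Lambda\varepsilon_n(x).$$
Uniformly in $t\in[t_1,t_2]$,
$$\frac{\rho(h)}h\le n^{[t+1-B-a(2t+1)]/(2t+1)+o(1)}.$$
Condition $(*)$ is affine in $t$, so it holds with a uniform margin on $[t_1,t_2]$. Hence $h\in H$ for some fixed $\kappa>0$, and Theorem 1 applies. ∎

**Remark (the coefficient bounds of [14]).** Let $r=1$. Suppose only that $g$ is bounded, that it is bounded below on $[-B_0,B_0]$, and that $\|f_0\|_\infty\le B_0-\zeta$ for some $\zeta>0$. Suppose the grid constant is large enough that $\mu(I)\ge32L/\zeta^2$ for every cell. Then Corollary 2 still holds.

To see this, let $\tilde g$ equal $g$ on $[-B_0,B_0]$ and $e^{-u^2}$ elsewhere. Replace $g$ by $\tilde g$ and absorb its normalising constant into the knot prior. The new prior satisfies (C1) and (K), with $C\omega$ and $A+1$ in place of $\omega$ and $A$. The two posteriors coincide conditionally on $\|f\|_\infty\le B_0$.

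On $\Omega$, the mean of the data on each knot interval $I$ is at most $B_0-\zeta/2$ in absolute value. Given $S$, under either posterior, the height on $I$ therefore leaves $[-B_0,B_0]$ with probability at most $Ce^{-\mu(I)\zeta^2/8}\le Cn^{-4}$. So the two posteriors differ by $O(n^{-3})$ in total variation on $\Omega$.

**Proof of Corollary 3.** For $h\in[\Delta,1]$ we have $\rho(h)/h\le\omega/\Delta\le n^{-\kappa}$, so $H=[\Delta,1]$. Work on the event of Theorem 1. Fix $x$ and $h\in(0,1]$, and put $u=b(x,h)+\sigma(h)$.

If $u\ge1$, use the pair $(x,\Delta)$, which is admissible because $\sigma(\Delta)=1$. If $u<1$, put $h'=\Delta/u^2\in[\Delta,h]$. Then $b(x,h')\le u=\sigma(h')$, so $(x,h')$ is admissible. In both cases $|f(x)-f_0(x)|\le Cu$.

For the second assertion, let $V(x,h)$ be the variation of $f_0^{(k-1)}$ on $W(x,h)$. Then $\int_0^1V(x,h)\,dx\le2\Lambda h$, and Taylor's formula gives $b(x,h)\le h^{k-1}V(x,h)$. Put $\varepsilon=\Delta^{k/(2k+1)}$. For $u\ge\varepsilon$, take $h=\Delta/u^2\le1$. Markov's inequality gives
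$$\operatorname{Leb}\{|f-f_0|>2Cu\}\le2\Lambda h^k/u=2\Lambda(\varepsilon/u)^{2k+1}.$$
For $u<\varepsilon$, bound this measure by one. Integrating against $u^{q-1}du$ proves the claim. ∎

## 7. Proof of Theorem 4

Let
$$\varepsilon=n^{\eta-t/(2t+1)},\qquad d=\frac1{n\varepsilon^2L},\qquad\mathcal B=\{\|f-f_0\|_\infty\le\varepsilon\},$$
where $\eta>0$ is small. Then $\varepsilon\to0$ and $d/\Delta=(\varepsilon L)^{-2}\to\infty$.

*Choice of $f_0$.* We choose $f_0$ so that every step function in $\mathcal B$ has at least $c\varepsilon^{-1/t}$ pieces. For $t=1$, the function $f_0(x)=x$ works.

For $t<1$, take the Weierstrass function $f_0(x)=\sum_{j\ge0}2^{-jt}\cos(2\pi2^jx)$, which is $t$-Hölder. Let $f\in\mathcal B$ have $m$ pieces. Viewed on the circle, its jumps are at most $2\varepsilon$, so its Fourier coefficients satisfy $|\hat f(k)|\le\varepsilon m/(\pi k)$. Let $k$ be the largest power of two with $k^{-t}\ge4\varepsilon$. Then $|\hat f(k)|\ge k^{-t}/2-\varepsilon\ge\varepsilon$. Hence $m\ge\pi k\ge c\varepsilon^{-1/t}$.

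*Two modifications.* Take $(S,f)\in\mathcal B$ and one of its knot intervals $I$, with left endpoint $v$.

1. If $|I|\le2d$, raise the height on $I$ by $3\varepsilon$.
2. If $|I|>2d$, add a knot at a grid point $s\in[v+d/2,v+d]$, and raise the height on $[v,s)$ by an amount $u\in[3\varepsilon,4\varepsilon]$.

The resulting function has exactly one knot interval on which $|f-f_0|$ exceeds $\varepsilon$. From it we can recover $(S,f)$ and $I$, and in the second case also $s$ and $u$. So each modification is injective. Each has absolute Jacobian one.

The modified interval has $\mu$-measure at most $Cnd=C/(\varepsilon^2L)$. On $\Omega$, the log-likelihood therefore changes by at most $C$. All heights involved are bounded, so the corresponding values of $g$ lie in $[c,C]$. The first modification thus multiplies the posterior density by at least $c$.

In the second modification, both new intervals have length at least $d/2$, so (P) multiplies $\Pi(S)$ by at least $\omega(d/4)^B$. There are at least $cd/\Delta$ choices of $s$. After summing over $s$ and integrating over $u$, the posterior weight is multiplied by at least $c\,\omega d^B(d/\Delta)\varepsilon$.

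*Conclusion.* Sum over $I$ and integrate over $\mathcal B$. The image of each modification has posterior probability at most one. So on $\Omega$,
$$c\,\varepsilon^{-1/t}\min\Big\{1,\frac{\omega d^B}{\varepsilon L^2}\Big\}\,\Pi(\mathcal B\mid Y)\le2 .$$
Now $\varepsilon^{-1/t}\to\infty$, and
$$\varepsilon^{-1-1/t}\,\omega d^BL^{-2}=n^{[t+1-B-a(2t+1)]/(2t+1)-(1+1/t+2B)\eta+o(1)}.$$
By hypothesis this tends to infinity when $\eta$ is small enough. Since $P(\Omega^c)\to0$, we conclude that $E_{f_0}\Pi(\mathcal B\mid Y)\to0$. ∎
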